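\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{property}[theorem]{Property}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Online Scheduling on Related Machines: A Lower Bound Beyond $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online makespan minimization on related machines, jobs arrive one at a time and must be
assigned irrevocably to machines of different speeds. By recent results of Chen and Xiao, the best
deterministic competitive ratio lies between $e$ and $4.858$. The value $e$ is a natural candidate
for the answer: it is the optimal ratio of randomized doubling, and it can be achieved
deterministically if jobs may be preempted.

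We show that $e$ is not the answer: every deterministic algorithm has competitive ratio at least
$2.9$. In particular, the problem is strictly harder than its preemptive version. Our approach has a parallel
in competitive sequencing with noisy advice [Angelopoulos, Ars\'enio and Kamali, 2021], in which
errors push the algorithm several places back along a geometric sequence, and each place costs a
factor equal to the growth rate. Here the noise is in the job sizes, and it pushes the average machine
back by almost three places. We also show that the bound persists in the presence of a reordering
buffer whose size is a small constant fraction of the number of machines. The exact competitive
ratio remains open.
\end{abstract}

\section{Introduction}

Doubling is one of the basic techniques of online computation. The algorithm maintains a budget,
and multiplies it by a constant whenever it proves insufficient. In its purest form, known as online
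bidding, the technique leads to the optimal ratios $4$ for deterministic algorithms and $e$ for
randomized ones; see the survey~\cite{CK}. When a problem contains bidding as a component, it is
natural to ask whether such a constant is the whole price of not knowing the future, or whether other
features of the problem add to it. We study this question for a classical scheduling problem, in
which the additional feature is that jobs cannot be split.

\subsection{Online scheduling on related machines}

There are $m$ machines of known speeds. A job of size $p$ takes time $p/s$ on a machine of speed $s$.
Each job must be assigned to one machine before the next job is revealed, and the objective is to
minimize the makespan.

The first constant-competitive algorithm, of ratio $8$, is due to Aspnes et al.~\cite{AAFPW}. Berman,
Charikar and Karpinski~\cite{BCK} obtained the ratios $3+\sqrt8\approx5.828$ for deterministic and
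$4.311$ for randomized algorithms, along with a deterministic lower bound of $2.438$. Epstein and
Sgall~\cite{EpS} showed a randomized lower bound of $2$, and Ebenlendr and Sgall~\cite{EbS} raised
the deterministic lower bound to $2.564$. Very recently, Chen and Xiao~\cite{CX} gave a deterministic
algorithm of ratio approximately $4.8572$, as well as a lower bound of $e$ that applies to both
deterministic and randomized algorithms. To our knowledge, these are the best bounds to date.

The constant $e$ also appears in two neighboring problems. If jobs may be preempted, then there is a
deterministic algorithm of ratio at most $e$ for all speeds~\cite{EJS}. If the machines are identical
servers that form a linear hierarchy, and jobs are fractional or of unit size, then the optimal ratio is
exactly $e$~\cite{BFN}. Hence a lower bound above $e$ must make essential use of the fact that each
job runs on a single machine. It must also do so in a way that harms the online algorithm more than
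the offline schedule, which is subject to the same restriction.

\subsection{Competitive sequencing and the cost of noise}

Angelopoulos, Ars\'enio and Kamali~\cite{AAK} studied bidding and contract scheduling with advice
that may contain errors. They view the $p$ sequences among which the advice chooses as a
$p$-processor schedule, and merge them into a single sequence of growth rate $\alpha$. They then show
that errors can force the algorithm to settle for a choice that ranks $\phi$ places behind the best
one. By means of Gal's theorem~\cite{Gal}, this leads to a lower bound of the form
\[
\frac{\alpha^{p+1}}{\alpha^p-1}\cdot\alpha^{\phi}.
\]
Thus the analysis has two independent parts: a bound that holds without noise, and a count of the
places that are lost to noise, each of which costs a factor $\alpha$.

Our analysis has a similar decomposition. Our problem has no advice, and we do not invoke the theorems
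of~\cite{AAK,Gal}. The role of the merged sequence is played by the budgets that the algorithm may
use in successive rounds, and the noise is placed in the input itself.

\subsection{Contributions}

Our main result is that no deterministic algorithm for related machines has competitive ratio less
than $2.9$ (Theorem~\ref{thm:main}). This improves on the lower bound $e\approx2.718$ of~\cite{CX}.
It also separates the non-preemptive problem from the preemptive one (Corollary~\ref{cor:sep}).
The proof is self-contained, and its numerical part is a table with four rows.

We begin with the part of the argument that does not depend on the noise (Section~\ref{sec:seq}).
The machines form classes whose speeds are powers of two, and the jobs arrive in rounds of equal
volume. From one round to the next, the job size roughly doubles, and our bound on the optimum grows
by a factor $b=23/22$. Each class can therefore be used only up to some round, and the classes
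together must absorb the entire volume. This yields a lower bound that grows by a factor $b$ for
every round by which the machines fall behind (Theorem~\ref{thm:volume}). Disabling nested sets of
machines one after the other is the idea behind the lower bound of Bar-Noy, Freund and Naor for
hierarchies~\cite{BFN}. Bounding the work of each machine separately, on machines with geometric
speeds, follows~\cite{EpS,EbS}.

Next, we show that the machines do fall behind (Section~\ref{sec:noise}). If the job sizes were known
in advance, a machine could try to reserve exactly the room needed for one last large job. We prevent
this by multiplying the size in each round by an unpredictable factor between $1/2$ and $1$. A machine
that waits for large jobs is then left with unusable room, which is on average a constant fraction
of the job size. A machine that fills up with small jobs must do so early, when its budget is lower.
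We analyze this tradeoff as a stopping problem, and show that the loss amounts to more than $2.9$
rounds. The offline schedule can place the large jobs first, and loses only about one round.

Last, in Section~\ref{sec:buffer} we apply the same construction to scheduling with a reordering
buffer. A buffer of size $m$ is known to allow ratio $2$~\cite{EOW}. We show that, for some fixed
$\varepsilon>0$, a buffer of size $\varepsilon m$ does not allow any ratio below $2.9$.

We emphasize that we do not determine the optimal deterministic ratio, which now lies between $2.9$
and $4.858$, and that we do not improve the bounds for randomized algorithms.

\section{Preliminaries}\label{sec:prelim}

The \emph{work} of a machine is the total size of the jobs assigned to it, and its \emph{load} is its
work divided by its speed. The \emph{makespan} is the largest load. We denote by $\opt(\sigma)$ the
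optimal non-preemptive makespan for a job sequence $\sigma$. An algorithm is \emph{$\rho$-competitive}
on a set of machines if there is a constant $c\ge0$ such that its makespan is at most
$\rho\cdot\opt(\sigma)+c$ for all $\sigma$. The constant $c$ may depend on the machines.

Throughout the paper, we fix
\[
R=2.9,\qquad b=\frac{23}{22},\qquad \gamma=2.036,\qquad T_k=b^k,\qquad
A^*=\frac{23}{24}\,b^{22}.
\]
We will use the estimates $b^7=1.3650\ldots<11/8$, $\,b^{16}=2.0364\ldots>\gamma$, and
$A^*=2.54817\ldots$ The following property holds because $b(d+1)\le d+2$ if and only if $d\le21$.

\begin{property}\label{prop:geo}
Over the integers $d\ge0$, the quantity $b^d/(d+1)$ is non-increasing up to $d=22$, and increasing
afterwards. Its minimum is $\mu=b^{21}/22$.
\end{property}

Our instances depend on two integers $n\ge3$ and $K\ge1$. We write $S=K\cdot23^{n+1}$.

\begin{definition}\label{def:machines}
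The set ${\cal M}(n,K)$ consists of $n$ \emph{classes} of machines and of one \emph{fast machine}.
For $j\in[1,n]$, class $j$ has $N_j=K\cdot11^j\,23^{n-j}$ machines of speed $2^j$. The fast machine
has speed $K\cdot22^{n+1}$.
\end{definition}

Let $S_j=Sb^{-j}$. Class $j$ has total speed $N_j2^j=S_j/23=S_j-S_{j+1}$, and the fast machine has
speed $S_{n+1}$. Hence $S_j$ is the total speed of class $j$ and of all faster machines. Since
$N_{j+1}=\frac{11}{23}N_j$, the number of machines that are faster than those of class $j$ is
\begin{equation}\label{eq:count}
\tfrac{11}{12}(N_j-N_n)+1\le\tfrac{11}{12}N_j .
\end{equation}
In particular, ${\cal M}(n,K)$ has at most $\frac{23}{12}N_1<K\cdot23^n$ machines.

\begin{definition}\label{def:jobs}
Let $\xi_1,\ldots,\xi_{n-2}\in[1/2,1]$, and let $v=\frac{23}{24}\mu S=A^*S/23$. For $k\in[1,n-2]$,
\emph{round} $k$ consists of $\lfloor v/p_k\rfloor$ jobs of size $p_k=\gamma\,\xi_k\,(2b)^k$. We
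denote by $\sigma_k$ the sequence that consists of rounds $1,\ldots,k$.
\end{definition}

For every choice of the $\xi_k$, we have $1<p_1<p_2<\cdots$, and
\begin{equation}\label{eq:sump}
\sum_{k=1}^{n-2}p_k\le\frac{23}{12}\,\gamma\left(\frac{23}{11}\right)^{n-2}
<\left(\frac{23}{11}\right)^{n}.
\end{equation}

It will be convenient to argue about objects that are slightly more powerful than online algorithms.
A \emph{policy} assigns the jobs of each round $k$ to the machines of ${\cal M}(n,K)$, as an arbitrary
function of $\xi_1,\ldots,\xi_k$. It may leave some jobs unassigned, provided that there are fewer
than $K\cdot11^n$ of them in each round. A policy is \emph{bounded} if, for every $k$ and every choice
of $\xi_1,\ldots,\xi_k$, all loads after round $k$ are at most $RT_k$.

\section{Scheduling as a sequencing problem}\label{sec:seq}

In this section we reduce the lower bound to a statement about a single machine. The argument has
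two steps. In Lemma~\ref{lem:opt} we show that $\opt(\sigma_k)\le T_k$, so that an algorithm of ratio
less than $R$ gives rise to a bounded policy. We then observe that all machines face the same
sequence of budgets and job sizes, up to a shift of the rounds and a change of scale. If the adversary
can hold the machines of class $j$ to load $AT_j$ on average, then each class absorbs work at most
$AS/23$, whereas each round brings work about $A^*S/23$. Theorem~\ref{thm:volume} makes this
comparison precise.

\begin{lemma}\label{lem:opt}
On ${\cal M}(n,K)$, we have $\opt(\sigma_k)\le T_k$ for all $k\in[1,n-2]$ and all choices of
$\xi_1,\ldots,\xi_k$.
\end{lemma}

\begin{proof}
Consider the jobs of $\sigma_k$ in non-increasing order of size, and place each of them on any machine
whose load remains at most $T_k$. Suppose, for a contradiction, that some job cannot be placed, and
consider the first such job. Let it belong to round $k-d$, with $d\ge0$, and let $p$ be its size.
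The jobs placed so far have size at least $p$ and belong to rounds $k-d,\ldots,k$. Hence their total
size $W$ is less than $(d+1)v$.

Define $i=0$ if $d\ge16$, $\,i=1$ if $1\le d\le15$, and $i=2$ if $d=0$. We claim that
\begin{equation}\label{eq:shift}
2^ib^d\ge\gamma\qquad\text{and}\qquad b^{d-i}\ge(d+1)\mu .
\end{equation}
The first inequality holds since $b^{16}$, $2b$ and $4$ all exceed $\gamma$. For $d\ge16$, the second
one is Property~\ref{prop:geo}. For $1\le d\le15$, the same property gives
$b^{d-1}/(d+1)\ge b^{14}/16$, which exceeds $\mu$ because $b^7<11/8$. For $d=0$, we have $b^{-2}>\mu$.

Let $j=k-d+i$, and note that $1\le j\le n$. From~\eqref{eq:shift}, we have
$p\le\gamma(2b)^{k-d}\le2^jT_k$, so the job would fit on an empty machine of class $j$. Every machine
of this class therefore holds a job, and has work at least
\[
\max\{p,\;2^jT_k-p\}\ \ge\ \tfrac{23}{24}\,p+\tfrac1{24}(2^jT_k-p)
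\ =\ \tfrac{11}{12}\,p+\tfrac1{24}\,2^jT_k .
\]
Every faster machine, say of speed $s$, has work more than $sT_k-p$. We add these bounds.
By~\eqref{eq:count}, the terms in $p$ make a non-negative contribution, and thus
\[
W\ \ge\ T_k\Big(S_{j+1}+\frac{S_j}{23\cdot24}\Big)\ =\ \frac{23}{24}\,T_kS_j
\ =\ \frac{23}{24}\,S\,b^{d-i}\ \ge\ (d+1)v,
\]
where the last step uses~\eqref{eq:shift}. This is a contradiction.
\end{proof}

We now describe the rounds from the point of view of a machine of class $j$. We measure its load in
units of $T_j$, and refer to round $k$ as its \emph{step} $t=k-j$. In these units, a bounded policy
keeps the load after step $t$ at most $C_t$, and each job of this step adds $h_t\xi_k$ to the load,
where
\[
C_t=R\,b^t\qquad\text{and}\qquad h_t=\gamma\,(2b)^t .
\]
Neither quantity depends on $j$. In the next definition, $V_t(\ell)$ should be read as an upper
estimate of the final load of a machine that has load $\ell$ just before step $t$.

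\begin{definition}\label{def:val}
Let $\xi$ be a random variable with values in $[1/2,1]$. A \emph{valuation of value $A$} is a family
of bounded Borel functions $V_t:[0,C_t]\to\mathbb{R}$, for $t\in\mathbb{Z}$, with the following
properties:
\begin{itemize}
\item[(1)] $V_t(\ell)\ge\ell$, for all $t$ and $\ell$;
\item[(2)] $V_t(0)\le A$, for all $t\le0$;
\item[(3)] for all $t$ and $\ell$,
\[
V_t(\ell)\ \ge\ \E\Big[\max\big\{V_{t+1}(\ell+ah_t\xi)\ :\ a\in\{0,1,2,\ldots\},\ \
\ell+ah_t\xi\le C_t\big\}\Big].
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:volume}
If there is a valuation of value $A$ and a bounded policy on ${\cal M}(n,K)$, then $A>A^*-73/n$.
\end{theorem}

\begin{proof}
For $k\in[1,n-1]$, let $\ell_{M,k}$ be the load of machine $M$ after the first $k-1$ rounds, and define
\[
\Phi_k=\sum_{j=1}^n\ \sum_{M\text{ in class }j}2^jT_j\,V_{k-j}(\ell_{M,k}/T_j).
\]
This is well defined, since the policy is bounded. From property~(2), and since $N_j2^jT_j=S/23$, we
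have $\Phi_1\le nAS/23$.

We choose $\xi_1,\xi_2,\ldots$ in this order, so that $\Phi_{k+1}\le\Phi_k$. Suppose that
$\xi_1,\ldots,\xi_{k-1}$ have been fixed. For $z\in[1/2,1]$, let $\Psi(z)$ be the value of $\Phi_{k+1}$
that results if $\xi_k=z$, and if each machine separately receives the number of jobs that maximizes
its own term, subject to a load of at most $RT_k$. Whatever the policy does, $\xi_k=z$ implies
$\Phi_{k+1}\le\Psi(z)$. By property~(3), we have $\E[\Psi(\xi)]\le\Phi_k$. Hence there is a $z$ with
$\Psi(z)\le\Phi_k$, and we set $\xi_k=z$.

From property~(1), the total work of the $n$ classes after the last round is at most
$\Phi_{n-1}\le nAS/23$. The work of the fast machine is at most $RT_{n-2}S_{n+1}\le RS$. On the other
hand, the policy assigns work more than $v-K\cdot11^np_k$ in round $k$. By~\eqref{eq:sump}, it assigns
more than $(n-2)v-S/23$ in total. Multiplying by $23/S$, we obtain
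\[
(n-2)A^*-1\ <\ nA+23R .
\]
The theorem follows, since $2A^*+1+23R<73$.
\end{proof}

\section{Scheduling with noisy job sizes}\label{sec:noise}

It remains to find a valuation of value less than $A^*$. From now on, $\xi$ is such that
\emph{$1/\xi$ is uniformly distributed in $[1,2]$}. Equivalently, $\xi$ has density $1/z^2$ on
$[1/2,1]$. In Section~\ref{sec:one} we bound the room that a machine leaves unused in a single step.
In Section~\ref{sec:lower} we combine the steps and obtain the lower bound, which we discuss in
Section~\ref{sec:discussion}.

\subsection{The loss in a single step}\label{sec:one}

Only four steps need to be examined. For $t\ge2$ we have $h_t/2>C_t$, so no job fits on the machine.
For $t\le-3$, we simply concede that the machine can be filled to its budget, which is at most
$C_{-3}=2.5379\ldots$ Accordingly, we set $A=2.5474$, and define
\begin{equation}\label{eq:V}
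V_t(\ell)=
\begin{cases}
\ell & \text{if } t\ge2,\\
\text{the right-hand side of property (3)} & \text{if } -2\le t\le1,\\
A & \text{if } t\le-3 .
\end{cases}
\end{equation}
These functions are bounded and Borel, by backward induction on $t$.

For a machine of load $\ell$, we call $y_t(\ell)=(C_t-\ell)/h_t$ its \emph{room} at step $t$. A machine
with room $y$ can take $\lfloor y/\xi\rfloor$ jobs, after which its room is
$y\bmod\xi=y-\xi\lfloor y/\xi\rfloor$. The first lemma shows that no choice of $y\ge1$ makes this
remainder small on average. We truncate the remainder at a threshold $D$, because a machine that faces
a large remainder may prefer to wait for a later step.

\begin{lemma}[Appendix]\label{lem:rem}
For all $y\ge1$ and $D\in(0,1/2]$,
\[
\E\big[\min\{y\bmod\xi,\;D\}\big]\ \ge\ G(D):=\frac{42}{43}\,D-\frac34\,D^2-\frac1{80}.
\]
\end{lemma}

A machine with room at most $1$ must be treated separately. It can take at most one more job, and
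waiting is of little use to it, since the job sizes grow much faster than its budget.

\begin{lemma}[Appendix]\label{lem:small}
Let $-2\le t\le1$ and $\ell\in[0,C_t]$. If $y_t(\ell)\le1/2$, then $V_t(\ell)=\ell$. If
$1/2<y_t(\ell)\le1$, then
\[
V_t(\ell)\le C_t-0.3\,h_t\quad\text{for } t\ge-1,\qquad\text{and}\qquad
V_t(\ell)\le C_t-0.28\,h_t\quad\text{for } t=-2 .
\]
\end{lemma}

\subsection{Lower bound}\label{sec:lower}

We work backwards from step $1$, and show that the final load is at most $U_t$ on average, unless the
machine is already above $U_t$ before step $t$. The constants are given in Table~\ref{tab:main}.

\begin{table}[h]
\centering
\begin{tabular}{r|cc|ccc|cc|c}
$t$ & $C_t$ & $h_t$ & $D_t$ & $G(D_t)$ & $g_t$ & $C_t-D_th_t$ & $C_t-g_th_t$ & $U_t$\\
\hline
$1$  & 3.03182 & 4.25709 & --    & --      & 0.3    & --      & 1.75469 & 1.76\\
$0$  & 2.90000 & 2.03600 & 0.5   & 0.28837 & 0.2883 & 1.88200 & 2.31302 & 2.314\\
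$-1$ & 2.77391 & 0.97374 & 0.472 & 0.28144 & 0.2814 & 2.31431 & 2.49990 & 2.5\\
$-2$ & 2.65331 & 0.46570 & 0.329 & 0.22767 & 0.2276 & 2.50009 & 2.54731 & 2.5474
\end{tabular}
\caption{The values $D_t$, $g_t$ and $U_t$ are exact. All other entries are rational numbers,
rounded to five decimals.}
\label{tab:main}
\end{table}

The table verifies that
\begin{equation}\label{eq:table}
C_t-g_th_t\le U_t\ \ \text{for } -2\le t\le1,\qquad
g_t\le G(D_t)\ \text{ and }\ U_{t+1}\le C_t-D_th_t\ \ \text{for } -2\le t\le0 .
\end{equation}

\begin{lemma}\label{lem:val}
The functions defined in~\eqref{eq:V} form a valuation of value $A=2.5474$.
\end{lemma}

\begin{proof}
We first prove, for $t=1,0,-1,-2$ in this order, that
\begin{equation}\label{eq:claim}
V_t(\ell)\le\max\{\ell,U_t\}\qquad\text{for all }\ell\in[0,C_t].
\end{equation}
Let $y=y_t(\ell)$. If $y\le1$, then~\eqref{eq:claim} follows from Lemma~\ref{lem:small}
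and~\eqref{eq:table}, since $g_t\le0.3$ for all $t$ and $g_{-2}\le0.28$. This completes the case
$t=1$, in which $y\le C_1/h_1<1$.

Suppose then that $t\le0$ and $y>1$. The largest load that the machine can reach in step $t$ is
$C_t-h_t(y\bmod\xi)$. From~\eqref{eq:claim} for $t+1$, and from~\eqref{eq:table} and
Lemma~\ref{lem:rem}, we obtain
\[
V_t(\ell)\ \le\ \E\big[\max\{C_t-h_t(y\bmod\xi),\;U_{t+1}\}\big]
\ \le\ C_t-h_t\,\E\big[\min\{y\bmod\xi,\;D_t\}\big]
\ \le\ C_t-g_th_t\ \le\ U_t .
\]
This proves~\eqref{eq:claim}.

We can now check Definition~\ref{def:val}. Property~(1) holds for $t\ge-2$ by backward induction,
since $a=0$ is always allowed, and for $t\le-3$ since $C_{-3}<A$. Property~(2) follows
from~\eqref{eq:claim}, since $U_t\le A$. Property~(3) holds for $t\ge2$ because only $a=0$ is allowed,
for $-2\le t\le1$ by definition, and for $t\le-4$ trivially. For $t=-3$, it holds
because~\eqref{eq:claim} gives $V_{-2}(\ell')\le A$ for all $\ell'\le C_{-3}$.
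\end{proof}

Since $A^*-A>0.0007$, Theorem~\ref{thm:volume} and Lemma~\ref{lem:val} have the following consequence.

\begin{corollary}\label{cor:nopolicy}
Let $n=2\cdot10^5$. For every $K\ge1$, there is no bounded policy on ${\cal M}(n,K)$.
\end{corollary}

We can now state and prove our main result.

\begin{theorem}\label{thm:main}
For every sufficiently large $m$, there is a set of $m$ related machines on which no deterministic
online algorithm is $\rho$-competitive for any $\rho<2.9$. This holds even if the jobs arrive in
non-decreasing order of size.
\end{theorem}

\begin{proof}
Let $n=2\cdot10^5$ and $m\ge23^n$. We take ${\cal M}(n,1)$, and add \emph{slow} machines of speed
$1/(RT_n)$ until there are $m$ machines. This does not increase the optimum, so
Lemma~\ref{lem:opt} still applies.

Suppose that an algorithm is $\rho$-competitive on these machines, with $\rho<R$ and additive
constant $c$. Let $\tau=\max\{1,c/(R-\rho)\}$. We present the rounds of Definition~\ref{def:jobs} with
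all sizes multiplied by $\tau$, and divide the resulting loads by $\tau$. The input may end after any
round $k$. Hence, by Lemma~\ref{lem:opt}, all loads after round $k$ are at most
$\rho T_k+c/\tau\le RT_k$. In particular, no slow machine is ever used, since all $p_k$ exceed $1$.
The algorithm thus defines a bounded policy on ${\cal M}(n,1)$, which contradicts
Corollary~\ref{cor:nopolicy}.
\end{proof}

\subsection{Extensions and comparison of our bounds}\label{sec:discussion}

\subsubsection{Comparison to the preemptive problem}

Ebenlendr, Jawor and Sgall~\cite{EJS} showed that, for every set of related machines, there is a
deterministic preemptive online algorithm whose makespan is at most $e$ times the optimal preemptive
makespan. Combining this with Theorem~\ref{thm:main}, we obtain a separation.

\begin{corollary}\label{cor:sep}
Over all sets of related machines, the optimal deterministic competitive ratio without preemption
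exceeds the one with preemption by at least $2.9-e>0.18$.
\end{corollary}

\subsubsection{The effect of noise, and the limits of the argument}

Write $A=Rb^{-\phi}$, so that $\phi$ is the number of rounds by which the valuation lags behind the
budget $C_0=R$. As $n\to\infty$, Theorem~\ref{thm:volume} states that a bounded policy requires
\[
R\ \ge\ \frac{23}{24}\,b^{22}\cdot b^{\phi},
\]
which has the same form as the bound of~\cite{AAK}. The right-hand side exceeds $e$ only for
$\phi>1.45$, whereas Lemma~\ref{lem:val} gives $\phi\approx2.92$. Note that the policy may know all
the bounds $T_k$, as well as each job size up to a factor of two. Apart from the point at which the
input ends, only the factors $\xi_k$ are hidden from it.

The argument needs the loads to be at most $RT_k$ in every execution. It therefore does not apply to
randomized algorithms whose guarantee holds only in expectation. For these, the best bounds remain
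$e$~\cite{CX} and $4.311$~\cite{BCK}. Moreover, the number of machines in our instance is very large,
and we make no claim for small $m$.

\section{An application: Scheduling with a reordering buffer}\label{sec:buffer}

Our construction also applies when decisions can be postponed. An algorithm with a \emph{reordering
buffer} of size $B$ may keep up to $B$ jobs unassigned when the next job is revealed, and must assign
the remaining jobs once it learns that the input has ended. This model is at least as powerful as a
lookahead of $B$ jobs. Englert, \"Ozmen and Westermann~\cite{EOW} gave a deterministic algorithm for
$m$ related machines that achieves ratio $2$ with a buffer of size $m$. The next theorem shows that a
buffer of linear size is necessary, not only for ratio $2$, but for any ratio below $2.9$.

\begin{theorem}[Appendix]\label{thm:buffer}
There is an $\varepsilon>0$ such that, for every sufficiently large $m$, there is a set of $m$ related
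machines on which no deterministic algorithm with a reordering buffer of size at most $\varepsilon m$
is $\rho$-competitive for any $\rho<2.9$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AAK} S.~Angelopoulos, D.~Ars\'enio, and S.~Kamali.
Competitive sequencing with noisy advice. arXiv:2111.05281, 2021.

\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin, and O.~Waarts.
On-line routing of virtual circuits with applications to load balancing and machine scheduling.
\emph{Journal of the ACM}, 44(3):486--504, 1997.

\bibitem{BFN} A.~Bar-Noy, A.~Freund, and J.~Naor.
On-line load balancing in a hierarchical server topology.
\emph{SIAM Journal on Computing}, 31(2):527--549, 2001.

\bibitem{BCK} P.~Berman, M.~Charikar, and M.~Karpinski.
On-line load balancing for related machines.
\emph{Journal of Algorithms}, 35(1):108--121, 2000.

\bibitem{CX} T.~Chen and J.~Xiao.
Improved bounds for online makespan scheduling on related machines. arXiv:2611.38415, 2026.

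\bibitem{CK} M.~Chrobak and C.~Kenyon-Mathieu.
Competitiveness via doubling. \emph{SIGACT News}, 37(4):115--126, 2006.

\bibitem{EJS} T.~Ebenlendr, W.~Jawor, and J.~Sgall.
Preemptive online scheduling: Optimal algorithms for all speeds.
\emph{Algorithmica}, 53(4):504--522, 2009.

\bibitem{EbS} T.~Ebenlendr and J.~Sgall.
A lower bound on deterministic online algorithms for scheduling on related machines without
preemption. \emph{Theory of Computing Systems}, 56(1):73--81, 2015.

\bibitem{EOW} M.~Englert, D.~\"Ozmen, and M.~Westermann.
The power of reordering for online minimum makespan scheduling.
\emph{SIAM Journal on Computing}, 43(3):1220--1237, 2014.

\bibitem{EpS} L.~Epstein and J.~Sgall.
A lower bound for on-line scheduling on uniformly related machines.
\emph{Operations Research Letters}, 26(1):17--22, 2000.

\bibitem{Gal} S.~Gal.
A general search game. \emph{Israel Journal of Mathematics}, 12:32--45, 1972.

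\end{thebibliography}

\appendix
\bigskip
\noindent{\Large\bf Appendix}

\section{Omitted proofs of Section~\ref{sec:noise}}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
Let $N(z)=\E\lfloor z/\xi\rfloor$. For $0<u\le1/2$, the interval $(y-u,y]$ contains at most one
multiple of $\xi$, and it contains one exactly when $y\bmod\xi<u$. Hence
$\Pr[y\bmod\xi<u]=N(y)-N(y-u)$, and
\begin{equation}\label{eq:tail}
\E\big[\min\{y\bmod\xi,D\}\big]=D-\int_0^D\big(N(y)-N(y-u)\big)\,du .
\end{equation}

We next compute $N$. Let $\delta(z)$ denote the distance from $z$ to the nearest integer, and let
$P(z)=\delta(z)(1-\delta(z))/2$. Then $\int_0^z\lfloor u\rfloor\,du=z(z-1)/2+P(z)$. Since $1/\xi$ is
uniform in $[1,2]$, we have, for $z>0$,
\[
N(z)=\frac1z\int_z^{2z}\lfloor u\rfloor\,du=\frac{3z-1}2+\omega(z),
\]
where
\[
\omega(z)=\frac{\beta(z)}z\qquad\text{and}\qquad
\beta(z)=P(2z)-P(z)=\frac{\delta(z)\,(1-3\delta(z))}2 .
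\]
Substituting in~\eqref{eq:tail} shows that the expectation equals $D-\frac34D^2-\Delta$, where
\[
\Delta=D\,\omega(y)-\int_{y-D}^y\omega(z)\,dz .
\]
It thus suffices to prove that $\Delta\le D/43+1/80$. Note that $\beta\le1/24$, and that $\beta$ is
negative exactly on the intervals $(i+\frac13,i+\frac23)$, for integers $i$. We consider two cases.

\smallskip
\emph{Case 1: $y\ge4/3$.} We first show that $\omega(y)\le1/43$. On $[4/3,5/3]$ we have $\omega\le0$.
On $[5/3,2]$, the inequality of arithmetic and geometric means gives
\[
\omega(z)=\frac{11}2-\frac{3z}2-\frac5z\le\frac{11}2-\sqrt{30}<\frac1{43}.
\]
On $[2,\infty)$ we have $\omega\le1/48$.

The interval $[y-D,y]$ lies in $[5/6,\infty)$ and has length at most $1/2$. It therefore meets at most
one interval $(i+\frac13,i+\frac23)$, and if it does, then $i\ge1$. On such an interval, $\beta$ is
symmetric about the midpoint $q=i+\frac12$, and the integral of $|\beta|$ over each half is
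$\int_{1/3}^{1/2}\frac{u(3u-1)}2\,du=\frac1{108}$. For $q\ge3/2$ and $0\le u\le1/6$, we have
$\frac1{q-u}+\frac1{q+u}\le\frac{27}{20}$. It follows that
\[
-\int_{y-D}^y\omega(z)\,dz\ \le\ \frac{27}{20}\cdot\frac1{108}\ =\ \frac1{80},
\]
as required.

\smallskip
\emph{Case 2: $1\le y<4/3$.} Here
\[
\omega(y)=\frac72-\frac{3y}2-\frac2y\le\frac72-2\sqrt3<0.036 .
\]
We have $y-D\ge1/2$. Moreover, $\omega\le0$ on $[1/2,2/3]$ and $\omega\ge0$ on $[2/3,4/3]$. If
$y-D\ge2/3$, then the integral of $\omega$ over $[y-D,y]$ is non-negative. Otherwise, it is at least
\[
\int_{1/2}^1\omega(z)\,dz=\int_{1/2}^1\Big(\frac52-\frac{3z}2-\frac1z\Big)dz
=\frac{11}{16}-\ln2>-0.0057 .
\]
Hence $\Delta\le0.036\,D+0.0057$, which is at most $D/43+1/80$ for $D\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
At a fixed load, the room changes from one step to the next according to
\begin{equation}\label{eq:room}
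y_{t+1}(\ell)=\frac{y_t(\ell)+\eta_t}{2b},\qquad\text{where}\quad
\eta_t=\frac{C_{t+1}-C_t}{h_t}=\frac{R}{22\gamma}\,2^{-t}.
\end{equation}
We have $2b>2.09$, $\,\eta_{-2}<0.26$, and $\eta_t<0.13$ for $t\ge-1$. In particular, for $t\ge-2$,
a room of at most $1/2$ at step $t$ becomes a room of less than $1/2$ at step $t+1$. Since $\xi>1/2$
almost surely, no job fits in such a room. The first statement follows by backward induction on $t$.

Now let $y=y_t(\ell)\in(1/2,1]$. Almost surely, two jobs do not fit, and one job fits if and only if
$\xi\le y$. After taking it, the machine has room at most $1/2$, and thus
$V_{t+1}(\ell+h_t\xi)=\ell+h_t\xi$. Writing $\Gamma=V_{t+1}(\ell)-\ell\ge0$, we obtain
\begin{equation}\label{eq:onejob}
V_t(\ell)=\ell+\E\big[\max\{h_t\,\xi\,\mathbf{1}_{\xi\le y},\ \Gamma\}\big].
\end{equation}
We will use that $\E[\xi\,\mathbf{1}_{\xi\le y}]=\ln(2y)$ and $\Pr[\xi>y]=1/y-1$.

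We first bound $\Gamma$. Let $y'=y_{t+1}(\ell)$, and note that $y'<0.61$ by~\eqref{eq:room}. If $t=1$
or $y'\le1/2$, then $\Gamma=0$. Otherwise, \eqref{eq:room} gives
$y_{t+2}(\ell)<(0.61+0.13)/2.09<1/2$, so that $V_{t+2}(\ell)=\ell$. Applying~\eqref{eq:onejob} to step
$t+1$ then yields
\[
\Gamma=h_{t+1}\ln(2y')\le h_{t+1}(2y'-1)=h_t\,(2y+2\eta_t-2b).
\]
In all cases, $\Gamma\le h_t\max\{0,2y-\lambda\}$, where $\lambda=1.57$ if $t=-2$, and $\lambda=1.83$
if $t\ge-1$.

In particular, $\Gamma<h_t/2$, so the maximum in~\eqref{eq:onejob} is attained by its first term
whenever $\xi\le y$. Since $\ell=C_t-h_ty$, it follows that
\[
\frac{C_t-V_t(\ell)}{h_t}\ \ge\ y-\ln(2y)-\Big(\frac1y-1\Big)\max\{0,\,2y-\lambda\}.
\]
We have $y-\ln(2y)\ge1-\ln2>0.3068$. Furthermore,
\[
\Big(\frac1y-1\Big)(2y-\lambda)=2+\lambda-2y-\frac\lambda y\ \le\ \big(\sqrt2-\sqrt\lambda\big)^2 .
\]
The last quantity is less than $0.026$ for $\lambda=1.57$, and less than $0.004$ for $\lambda=1.83$.
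This gives the two bounds in the statement.
\end{proof}

\section{Omitted proof of Section~\ref{sec:buffer}}

\begin{proof}[Proof of Theorem~\ref{thm:buffer}]
Let $n=2\cdot10^5$ and $\varepsilon=\frac12(11/23)^n$. For $m\ge23^n$, set $K=\lfloor m/23^n\rfloor$.
Then $K>m/(2\cdot23^n)$, and hence $\varepsilon m<K\cdot11^n$. The set ${\cal M}(n,K)$ has fewer than
$m$ machines. We complete it with slow machines, as in the proof of Theorem~\ref{thm:main}.

Suppose that an algorithm with a buffer of size at most $\varepsilon m$ is $\rho$-competitive, with
$\rho<R$. We scale the jobs as in the same proof, so that its final makespan on $\sigma_k$ is at most
$RT_k$ for every $k$.

Call a job of round $k$ \emph{late} if it is still in the buffer when the algorithm learns what follows
round $k$, namely the first job of round $k+1$ or the end of the input. Each round has fewer than
$K\cdot11^n$ late jobs. Consider the policy that leaves the late jobs unassigned, and places all other
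jobs as the algorithm does. Its decisions for round $k$ depend only on $\xi_1,\ldots,\xi_k$. All its
assignments up to round $k$ also occur in the run of the algorithm on $\sigma_k$. Hence its loads after
round $k$ are at most $RT_k$, and it uses no slow machine. This is a bounded policy on
${\cal M}(n,K)$, which contradicts Corollary~\ref{cor:nopolicy}.
\end{proof}

\end{document}
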